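\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{hyp}{Hypothesis}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\Ud}{U_{det}}
\newcommand{\eps}{\varepsilon}

\title[A short route to the HJB equation of stochastic optimal transport]{A short route to the Hamilton--Jacobi--Bellman equation of stochastic optimal transport}
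\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertucci characterized the value of optimal transport toward a random target as the unique viscosity solution, with a prescribed terminal singularity, of an equation on the set of probability measures. We give a simpler proof, which treats jumping and diffusing targets together and needs fewer assumptions. Comparison follows from the parallelogram identity and the heat kernel, without a Hilbert space lift, Stegall's lemma or the Crandall--Ishii lemma. Continuity and dynamic programming follow from two Trotter products which enclose the value and differ only in the position of one factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper gives a new proof of the main result of Bertucci \cite{B}. A distribution of mass on the torus must be brought, at least expected cost, onto a target which moves randomly until the deadline $T$. The target either jumps at Poisson times or is translated by a Brownian motion. Theorems 5.1 and 5.2 of \cite{B} state that, if the noise fades fast enough at $T$, the value $U$ is the only viscosity solution of a Hamilton--Jacobi--Bellman (HJB) equation whose difference with the deterministic value $\Ud$ tends uniformly to $0$ at time $T$. We prove both theorems, together with the three comparison principles of that paper. Statement numbers, and our comments on the statements, refer to its arXiv version of June 2023.

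\subsection*{HJB equations on the set of probability measures}
The proof in \cite{B} has three parts. First order comparison is obtained by doubling variables. For the Brownian target, the equation is lifted to a Hilbert space, where Stegall's lemma and Lions' version \cite{L} of the Crandall--Ishii lemma \cite{CIL} are applied. The terminal singularity is then analysed separately for each model. Finally, the viscosity inequalities are derived from a series of continuity estimates, a dynamic programming principle taken from the literature (see \cite{DPT}), and an approximation by problems with bounded speeds.

The theory has since been presented in the monograph \cite{Bbook}, and first order comparison has been extended to manifolds \cite{BCS} and to unbounded solutions \cite{BL}. For more general equations with common noise, comparison has been proved through infinite dimensional forms of Ishii's lemma \cite{BEZ,BEHZ} or through finite dimensional approximations \cite{DJS}.

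\subsection*{The present approach}
We use three observations.
\begin{enumerate}
\item If the sub-solution and the super-solution are penalized through a common midpoint, the parallelogram identity makes their two optimal displacements unique and opposite. The measure variable can then be eliminated. What remains is a question on the heat operator, which is answered by inserting one classical solution between two functions.
\item Let $S$ be a short step of deterministic control and $P$ a short step of noise. The value lies between $PS\cdots PS$ and $SP\cdots SP$. These products have the form $KS$ and $SK$ with the same $K$, so they are close. This gives continuity and dynamic programming at once.
\item Aiming at the current target, and aiming again each time half of the remaining time has passed, controls the singularity in both models.
\end{enumerate}
Beyond standard measure theory and stochastic calculus, the only result we quote is the superposition principle for the continuity equation.

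Several ingredients are borrowed. The relaxed controls, the measure valued super-differentials and the time change in Lemma \ref{lem:cost} come from \cite{B}. The midpoint penalization amounts to sup- and inf-convolution \cite{LL}. Optimizing out the infinite dimensional variable is the device of \cite{L}, also used in \cite{BEZ}, and comparing with a classical solution is the usual argument of potential theory. Upper and lower discrete values go back to Fleming \cite{F}, product formulas for viscosity solutions are studied by Souganidis \cite{S}, and our lower product is an information relaxation in the sense of \cite{BSS}.

\subsection*{Organisation of the paper}
Section \ref{sec:pb} sets up the problem and Section \ref{sec:comp} proves comparison. Section \ref{sec:prod} contains the product formula and the estimate at the singularity. Section \ref{sec:visc} verifies that $U$ solves the equation. The main theorem is assembled in Section \ref{sec:concl}.

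\subsection*{Notation}
\begin{itemize}
\item $\cP$ is the compact set of probability measures on $\T^d$, and $\tau_w(x)=x+w$.
\item Random variables which describe measures live on an auxiliary space, with probability $\mathbb P'$, expectation $\E'$ and $L^2$ norm $\|\cdot\|_2$. The law of $X$ is $\law(X)$. To \emph{glue} two families with a common component $X$ is to make them conditionally independent given $X$.
\item $W_k^k(\mu,\mu')$ is the minimum of $\E'|\xi|^k$ over pairs $(X,\xi)$ valued in $\T^d\times\R^d$ with $X\sim\mu$ and $X+\xi\sim\mu'$. Minimizers satisfy $|\xi|\le\sqrt d$.
\item The constant $C$ may change from line to line.
\end{itemize}

\section{Transport toward a random target}\label{sec:pb}

\subsection{The deterministic problem}
We use the relaxation of the Benamou--Brenier problem \cite{BB} introduced in \cite{B}. A \emph{control} on an interval is a measure $q=\psi_r(x,dz)m_r(dx)dr$ with $\int|z|\,dq<\infty$. Here $r\mapsto m_r\in\cP$ is continuous, $\psi_r(x,\cdot)$ is a probability on velocities $z\in\R^d$, and
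\[
\partial_rm+\operatorname{div}\Big(m\int z\,\psi_r(x,dz)\Big)=0
\]
in the weak sense. Its cost is $I(q)=\int L(x,z)\,dq$. The constraint and the cost are linear in $q$. Controls can therefore be added and averaged, and we also allow $m_r$ to have a mass smaller than $1$. We write $c_h(\mu,\mu')$ for the infimum of $I$ over controls of duration $h$ from $\mu$ to $\mu'$.

\begin{hyp}\label{hyp:L}
The cost $L\ge0$ is continuous and differentiable in $z$. The Hamiltonian $H(x,p)=\sup_z\{-L(x,z)-z\cdot p\}$ is finite and continuous. For some $k>1$,
\begin{gather*}
L(x,z)\le C(1+|z|^k),\qquad |D_zL(x,z)|\,|z|\le C(1+L(x,z)),\\
|H(x,p)-H(x',p)|\le C(1+|p|)|x-x'|.
\end{gather*}
\end{hyp}

The \emph{superposition principle} \cite[Section 3]{AC} states the following. If a continuous curve of probability measures $m$ solves $\partial_rm+\operatorname{div}(bm)=0$ with $\iint|b|\,dm_r\,dr<\infty$, then there is a random absolutely continuous path with $X_r\sim m_r$ for all $r$ and $\dot X_r=b_r(X_r)$ almost everywhere. It applies to $\T^d$ after a smooth embedding in a Euclidean space. Thus every control is the average of the controls $\psi_r(X_r,dz)\delta_{X_r}(dx)dr$, which we call its \emph{particles}.

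In particular, controls can be \emph{split}. If $q$ starts from $\mu^1+\mu^2$, weighting each particle by the density of $\mu^i$ with respect to $\mu^1+\mu^2$ at its starting point gives $q=q^1+q^2$, with $q^i$ starting from $\mu^i$.

\begin{Lemma}\label{lem:cost}
Assume Hypothesis \ref{hyp:L}, and let $q$ be a control of duration $h\le T$ from $\mu$ to $\mu'$.
\begin{enumerate}
\item[(a)] For every $R>0$ there is $C_R$, independent of $q$, with $R\,W_1(\mu,\mu')\le R\int|z|\,dq\le I(q)+C_Rh$.
\item[(b)] $c_h(\mu,\mu')\le C(h+h^{1-k}W_k^k(\mu,\mu'))$.
\item[(c)] If a control $q$ of mass $a$ and any duration $h$ is run at speed $r>0$, the resulting control $q_r$ satisfies $ah/r+I(q_r)\le\max(r,1/r)^C(ah+I(q))$. Hence $h\mapsto c_h$ is continuous in the uniform norm, and $c_{h'}\le C(1+c_h)$ for $h/2\le h'\le h$.
\item[(d)] $|c_h(\mu,\nu)-c_h(\mu',\nu')|\le Ch^{1-k}(W_k(\mu,\mu')+W_k(\nu,\nu'))$ for all $\mu,\mu',\nu,\nu'\in\cP$.
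\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), use superposition and $L(x,z)\ge R|z|-\max_{|p|\le R}H(x,p)$. For (b), move along straight lines. For (c), integrate the bound $|\partial_r\log(1+L(x,rz))|\le C/r$.

For (d), let $\delta=W_k(\mu,\mu')+W_k(\nu,\nu')>0$ and $\vartheta=\delta/(8\sqrt d)\le1/4$. By concatenation, (b) and (c),
\begin{align*}
c_h(\mu',\nu')&\le c_{\vartheta h}(\mu',\mu)+c_{(1-2\vartheta)h}(\mu,\nu)+c_{\vartheta h}(\nu,\nu')\\
&\le c_h(\mu,\nu)+C\vartheta h^{1-k}+C(\vartheta h)^{1-k}\delta^k\le c_h(\mu,\nu)+C\delta h^{1-k}.\qedhere
\end{align*}
\end{proof}

\subsection{The stochastic problem}
On a filtered probability space, let $B$ be a $d$-dimensional Brownian motion and $N$ an independent Poisson process of intensity $\lambda(t)$. Both are adapted, and their increments after time $t$ are independent of $\cF_t$. Let $\cT:\cP\to\cP$ be any map. For $y=(w,\nu)\in\cY:=\T^d\times\cP$, set $\cT y=(w,\cT\nu)$ and define the target $[y]=(\tau_w)_\#\nu$. The noise started from $y$ at time $t$ is
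\[
Y_s=\Big(w+\int_t^s\sigma(r)\,dB_r,\ \cT^{N_s-N_t}\nu\Big).
\]
Its second component takes countably many values, so $\cT$ need not be measurable. The two value functions are
\begin{align*}
U(t,\mu,y)&=\inf\big\{\E\,I(q):\ q\text{ adapted on }[t,T],\ m_t=\mu,\ m_T=[Y_T]\text{ a.s.}\big\},\\
\Ud(t,\mu,y)&=c_{T-t}(\mu,[y]).
\end{align*}
We write $U(t)$ for $U(t,\cdot,\cdot)$, and set $\omega(t)=\sup_{s\le t}\|\Ud(s)\|_\infty$.

\begin{hyp}\label{hyp:noise}
The functions $\sigma$ and $\lambda\ge0$ are continuous on $[0,T)$, $\int_0^T\lambda\omega<\infty$, and $|\sigma(t)|\le C(T-t)^\gamma$ for some $\gamma>k-\frac32$.
\end{hyp}

By Lemma \ref{lem:cost}(a), $\omega(t)\to\infty$ as $t\to T$, so $\lambda$ is integrable. So is $\sigma^2$, and $Y_T$ is well defined. The HJB equation is
\begin{equation}\label{hjb}
-\partial_tU+\int_{\T^d}H(x,D_\mu U)\,d\mu-\frac{\sigma^2(t)}2\Delta_wU+\lambda(t)\big(U(t,\mu,y)-U(t,\mu,\cT y)\big)=0.
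\end{equation}
The diffusion model of \cite{B} is the case $\lambda=0$, in which $\nu$ is a fixed parameter. The jump model is the case $\sigma=0$ with $w=0$. For that model the variable $w$ is simply deleted from all the statements and proofs below.

\section{The comparison principle}\label{sec:comp}

In this section only, $\sigma$ and $\lambda\ge0$ are arbitrary continuous functions on $[0,T]$, and the Hamiltonian in \eqref{hjb} is more general.

\begin{hyp}\label{hyp:H}
The function $H(t,x,\mu,p)$ is continuous, and
\[
|H(t,x,\mu,p)-H(t,x',\mu',p)|\le C(1+|p|)(|x-x'|+W_2(\mu,\mu')).
\]
\end{hyp}

\subsection{Viscosity solutions}
Let $t<T$ and $y=(w,\nu)$. Let $\pi$ be the law of a pair $(X,Z)$, with $X\sim\mu$ and $Z$ bounded in $\R^d$. The quadruple $(\theta,\pi,p,A)$ belongs to the super-jet $J^+U(t,\mu,y)$ if
\begin{multline}\label{jet}
U(t+h,\law(X+\xi),w+\eta,\nu)\le U(t,\mu,y)+\theta h+\E'[Z\cdot\xi]\\
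+p\cdot\eta+\tfrac12A\eta\cdot\eta+o(h+\|\xi\|_2+|\eta|^2)
\end{multline}
for $h\ge0$, $\eta\in\R^d$ and all displacements $\xi$, arbitrarily correlated with $(X,Z)$. The sub-jet $J^-U$ is defined by the reverse inequality. As in \cite{B}, jets are one-sided in time. Set
\[
F_U(t,y,\pi)=\E'H(t,X,\mu,Z)+\lambda(t)\big(U(t,\mu,y)-U(t,\mu,\cT y)\big).
\]

\begin{Def}\label{def:visc}
A real function $U$ is a \emph{sub-solution} of \eqref{hjb} if it is upper semicontinuous in $(t,\mu,w)$ for each $\nu$, and
\[
F_U(t,y,\pi)\le\theta+\tfrac12\sigma^2(t)\operatorname{Tr}A\qquad\text{whenever }(\theta,\pi,p,A)\in J^+U(t,\mu,y).
\]
\emph{Super-solutions} are defined with lower semicontinuity, $J^-$ and the reverse inequality. A \emph{viscosity solution} is a function, bounded on $[0,s]\times\cP\times\cY$ for each $s<T$, whose upper and lower envelopes in $(t,\mu,w)$ are a sub-solution and a super-solution respectively.
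\end{Def}

\begin{Rem}\label{rem:def}
Two conventions deserve comment.

(i) We use the super-differential of \cite[Remark 2.24]{B}, which is also that of \cite{BL}. Restricting $\xi$ to shortest representatives of differences on $\T^d$ makes no difference, since it changes $\E'[Z\cdot\xi]$ by $O(\|\xi\|_2^2)$. Definition 2.2 of \cite{B} tests only those $\xi$ which are independent of $Z$ given $X$. Its jets are larger, so Theorem \ref{thm:comp} holds for that definition as well. Existence cannot hold with it, however. Such jets see only $\E'[Z|X]$, and under Hypothesis \ref{hyp:L}, adding a large centred noise to $Z$ makes $\E'H(X,Z)$ arbitrarily large.

(ii) The variable $\nu$ is frozen in \eqref{jet}, as proposed in \cite[Remark 2.17]{B}. See also Remarks \ref{rem:nu} and \ref{rem:disc}.
\end{Rem}

\subsection{A lemma on the heat operator}
Let $\cA=\partial_t+\frac12\sigma^2(t)\Delta_w$ and $z_0=(t_0,w_0)$, with $t_0<T$. We say that $u$ has \emph{upper tests of size $c$} at $z_0$ if there are points $z_j=(t_j,w_j)$, times $s_j>t_j$ and $C^{1,2}$ functions $\varphi_j$ such that $u-\varphi_j$ is maximal at $z_j$ on $[t_j,s_j]\times\T^d$, and
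\[
z_j\to z_0,\qquad u(z_j)\to u(z_0),\qquad \cA\varphi_j(z_j)\to c.
\]
Lower tests are defined with minima. The next statement replaces the Crandall--Ishii lemma.

\begin{Lemma}\label{lem:heat}
Let $u$ and $-v$ be real upper semicontinuous functions on $[t_0,T]\times\T^d$, with $u-v$ maximal at $z_0$. For every $c\in\R$, either $u$ has upper tests of size $c$ at $z_0$, or $v$ has lower tests of size $c$ at $z_0$.
\end{Lemma}

\begin{proof}
Subtracting constants and $c(t-t_0)$, we may assume that $c=0$, $u\le v$ and $u(z_0)=v(z_0)=0$. Fix $\delta\in(0,1)$. Choose $r<\delta$ so that $u<\delta$ and $v>-\delta$ on $[t_0,t_0+r]\times O$, where $O$ is the open ball of radius $r$ around $w_0$. Choose a smooth $\chi\ge0$ on $\T^d$ which vanishes near $w_0$ and satisfies $\chi\ge\max(u,-v)+3$ outside $O$, at all times.

Let $0<h<r$ and $t_1=t_0+h$. Let $\bar u\le\bar v$ be the truncations of $u(t_1,\cdot)$ and $v(t_1,\cdot)$ to $[-\delta,\delta]$. There is a smooth $g$ with
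\[
\bar u-h^2<g<\bar v+h^2.
\]
Indeed, a constant works near each point, and we patch with a partition of unity. Note that $|g|\le2\delta$.

For smooth $f$, the function $\hat f(t,w)=\E f(w+\int_t^{t_1}\sigma\,dB)$ solves $\cA\hat f=0$ on $[t_0,t_1]\times\T^d$. As $h\to0$, $\hat\chi-\chi\to0$ uniformly. Also $\hat\chi(z_0)=O(h^2)$, because $\chi(w)\le C|w-w_0|^4$.

Suppose that $\hat g(z_0)\le0$, and put $\varphi=\hat g+\hat\chi+\delta(t-t_0)$. Then $\cA\varphi=\delta$, and
\[
u-\varphi\ \begin{cases}
\ge-O(h^2)&\text{at }z_0,\\
\le h^2-\delta h&\text{on }\{t_1\}\times O,\\
\le-1+o(1)&\text{on }[t_0,t_1]\times O^c.
\end{cases}
\]
For small $h$, the maximum of $u-\varphi$ is therefore attained in $[t_0,t_1)\times O$. At that point, $\delta>u\ge\varphi-O(h^2)\ge-3\delta$. If $\hat g(z_0)>0$, the same argument applies with $-v$ and $-g$ in place of $u$ and $g$. One of the two cases occurs along a sequence $\delta\to0$.
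\end{proof}

\subsection{Comparison}

\begin{Theorem}\label{thm:comp}
Assume Hypothesis \ref{hyp:H}. On $[0,T]\times\cP\times\cY$, let $U$ be a sub-solution of \eqref{hjb} which is bounded above, and $V$ a super-solution which is bounded below. If $U(T)\le V(T)$, then $U\le V$.
\end{Theorem}

This contains Theorem 2.11 (after time reversal) and Propositions 2.18 and 2.21 of \cite{B}, the last one without its growth conditions on $H$.

\begin{proof}
Suppose that $U>V$ at some point, with last coordinate $\nu_0$. Set $\nu_n=\cT^n\nu_0$ and $\Lambda=1+\max\lambda$.

\smallskip
\textit{Step 1: penalization through a midpoint.}
Consider the function of $(t,w,n,\mu,\mu',m)$
\[
\Phi=U(t,\mu,w,\nu_n)-V(t,\mu',w,\nu_n)-\frac{W_2^2(m,\mu)+W_2^2(m,\mu')}{2\eps}-\rho\big(n+\Lambda(T-t)\big).
\]
Fix $\rho>0$ so small that $M_\eps=\sup\Phi$ has a positive lower bound independent of $\eps$. Only a fixed finite set of $n\in\mathbb N$ matters, so $M_\eps$ is attained. It is monotone in $\eps$, hence converges as $\eps\to0$. At any maximizer, the Wasserstein penalty is at most $2(M_{2\eps}-M_\eps)$, which tends to $0$. By compactness, semicontinuity and $U(T)\le V(T)$, maximizers have $t<T$ when $\eps$ is small.

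Fix such an $\eps$ and a maximizer. Keep its coordinates $z_0=(t_0,w_0)$, $m$ and $n$, and write $\nu=\nu_n$, $y_0=(w_0,\nu)$.

\smallskip
\textit{Step 2: the optimal displacements are opposite.}
Define
\begin{align*}
u(t,w)&=\max\big\{U(t,\law(X+\xi),w,\nu)-\tfrac1{2\eps}\|\xi\|_2^2\big\},\\
v(t,w)&=\min\big\{V(t,\law(X+\xi),w,\nu)+\tfrac1{2\eps}\|\xi\|_2^2\big\},
\end{align*}
over all laws of $(X,\xi)$ with $X\sim m$. Only the compact set of laws with $|\xi|\le\sqrt d$ matters. So $u$ and $-v$ are upper semicontinuous, and $u-(v-\rho\Lambda t)$ is maximal at $z_0$.

Let $(X,\xi)$ be optimal for $u(z_0)$ and $(X,\xi')$ for $v(z_0)$, and glue them. With $\mu=\law(X+\xi)$ and $\mu'=\law(X+\xi')$, we obtain a maximizer of $\Phi$ whose Wasserstein penalty is $(\|\xi\|_2^2+\|\xi'\|_2^2)/2\eps$. The measure $m'=\law(X+\frac12(\xi+\xi'))$ satisfies
\[
W_2^2(m',\mu)+W_2^2(m',\mu')\le\tfrac12\|\xi-\xi'\|_2^2=\|\xi\|_2^2+\|\xi'\|_2^2-\tfrac12\|\xi+\xi'\|_2^2.
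\]
Since replacing $m$ by $m'$ cannot increase $\Phi$, we have $\xi'=-\xi$. The two optimizers were arbitrary, so each of them is unique in law. Set
\[
F=F_U\big(t_0,y_0,\law(X+\xi,\xi/\eps)\big),\qquad F'=F_V\big(t_0,y_0,\law(X-\xi,\xi/\eps)\big).
\]
Comparing the values of $\Phi$ at $n$ and $n+1$ bounds the jump part of $F'-F$ by $\rho\lambda(t_0)$. With Hypothesis \ref{hyp:H} and Step 1, we get
\begin{equation}\label{eq:FF}
F'-F\le\rho\lambda(t_0)+C\big(\|\xi\|_2+\eps^{-1}\|\xi\|_2^2\big)\le\rho(\Lambda-1)+o(1)\quad\text{as }\eps\to0.
\end{equation}

\textit{Step 3: the viscosity inequalities.}
Suppose that $u$ has upper tests $(z_j,\varphi_j)$ of size $c$ at $z_0$. We claim that $F\le c$. Let $(X,\xi_j)$ be optimal for $u(z_j)$, and let $\pi_j=\law(X+\xi_j,\xi_j/\eps)$. For any further displacement $\zeta$,
\[
U(t,\law(X+\xi_j+\zeta),w,\nu)\le u(t,w)+\tfrac1{2\eps}\|\xi_j+\zeta\|_2^2,
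\]
with equality when $(t,w)=z_j$ and $\zeta=0$. Expanding the square shows that $\pi_j$ and the derivatives of $\varphi_j$ at $z_j$ form a super-jet of $U$. Therefore
\begin{equation}\label{eq:Fj}
F_U(t_j,(w_j,\nu),\pi_j)\le\cA\varphi_j(z_j).
\end{equation}
Since $u(z_j)\to u(z_0)$ and $U$ is upper semicontinuous, every limit point of $\law(X,\xi_j)$ is optimal for $u(z_0)$. Hence $\law(X,\xi_j)\to\law(X,\xi)$, and
\[
U(t_j,\law(X+\xi_j),w_j,\nu)=u(z_j)+\tfrac1{2\eps}\|\xi_j\|_2^2\longrightarrow U(t_0,\mu,y_0).
\]
The Hamiltonian term in \eqref{eq:Fj} converges, and $-U(\cdot,\cT\nu)$ is lower semicontinuous. This proves the claim. Symmetrically, lower tests of size $c$ for $v$ imply $F'\ge c$.

Now apply Lemma \ref{lem:heat} to $u$ and $v-\rho\Lambda t$, with any $c<F$. The first alternative is excluded, so $v$ has lower tests of size $c+\rho\Lambda$. Letting $c\uparrow F$ gives $F'-F\ge\rho\Lambda$. This contradicts \eqref{eq:FF} for small $\eps$.
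\end{proof}

\begin{Rem}\label{rem:nu}
Suppose that $\cT$ is continuous and that $U,V$ are semicontinuous in all variables. Then it is enough to require the viscosity inequalities at points where a jet in $\nu$ also exists, as in \cite[Definition 2.16]{B}. Indeed, make the maximum of $u-\varphi_j$ strict, and let $\nu'$ vary under the penalty $iW_2^2(\nu',\nu)$. As $i\to\infty$, the passage to the limit of Step 3 gives \eqref{eq:Fj} for some optimal $\xi_j$, which is all that was used.
\end{Rem}

\section{A product formula and the terminal singularity}\label{sec:prod}

Hypotheses \ref{hyp:L} and \ref{hyp:noise} are assumed from now on.

\subsection{Bounded terminal costs}
Let $\cC$ be the Banach space of bounded functions on $\cP\times\cY$ which are uniformly continuous in $(\mu,w)$, uniformly in $\nu$. By Lemma \ref{lem:cost}, $\Ud(s)\in\cC$ for $s<T$. For $G\in\cC$, define
\[
S_hG(\mu,y)=\inf_{\mu'}\{c_h(\mu,\mu')+G(\mu',y)\},\qquad P_{t,s}G(\mu,y)=\E[G(\mu,Y_s)\mid Y_t=y].
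\]
These operators are nonexpansive in the uniform norm and map $\cC$ into itself. The functions $S_hG$ and $P_{t,s}G$ depend continuously, in that norm, on $h>0$ and on $(t,s)$. For $S_h$ we have used Lemma \ref{lem:cost}(c),(d). Moreover,
\begin{equation}\label{eq:Sh}
S_hG\le G+Ch\quad\text{with $C$ independent of $G$},\qquad \lim_{h\to0}\|S_hG-G\|_\infty=0.
\end{equation}
The first bound is obtained by staying at rest. For the second, given $\eps>0$, choose $R$ with $G(\mu',y)\ge G(\mu,y)-\eps-RW_1(\mu,\mu')$. Lemma \ref{lem:cost}(a) then gives $S_hG\ge G-\eps-C_Rh$.

For $t\le s<T$, let
\[
\cU_{t,s}G(\mu,y)=\inf\E[I(q)+G(m_s,Y_s)],
\]
where $Y_t=y$ and $q$ ranges over adapted controls on $[t,s]$ starting from $\mu$. This operator is also nonexpansive. Call $q$ \emph{simple} if, on each interval of a deterministic partition, it is one of countably many deterministic controls, and the choice is known at the beginning of the interval.

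\begin{Prop}\label{prop:prod}
Let $G\in\cC$, $t<s<T$, $h=(s-t)/n$, $t_j=t+jh$ and $P_j=P_{t_{j-1},t_j}$. Then
\begin{equation}\label{eq:sandwich}
P_1S_hP_2S_h\cdots P_nS_hG\ \le\ \cU_{t,s}G\ \le\ S_hP_1S_hP_2\cdots S_hP_nG,
\end{equation}
and the two bounds differ by at most $Ch+\|S_hG-G\|_\infty$. Consequently:
\begin{enumerate}
\item[(i)] simple controls suffice in the definition of $\cU_{t,s}G$;
\item[(ii)] $t\mapsto\cU_{t,s}G$ is continuous from $[0,s)$ to $\cC$;
\item[(iii)] $\cU_{t,s}G=\cU_{t,r}\,\cU_{r,s}G$ for $t<r<s$.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $I_j$ for the cost paid on $[t_j,t_{j+1}]$.

For the lower bound, let $G_n=G$ and $G_j=P_{j+1}S_hG_{j+1}$. Any adapted control satisfies
\[
I_j+G_{j+1}(m_{t_{j+1}},Y_{t_{j+1}})\ge S_hG_{j+1}(m_{t_j},Y_{t_{j+1}}).
\]
Given $\cF_{t_j}$, the right-hand side has expectation $G_j(m_{t_j},Y_{t_j})$. Take expectations and sum over $j$.

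For the upper bound, let instead $G_n=G$ and $G_j=S_hP_{j+1}G_{j+1}$. At time $t_j$, round the first component of $Y_{t_j}$ to a finite grid, obtaining $\hat Y$. Then use a deterministic control which is nearly optimal in the infimum defining $G_j(m_{t_j},\hat Y)$. By induction, $(m_{t_j},\hat Y)$ takes countably many values, so this defines a simple control. Given $\eps>0$, a fine enough grid yields, by uniform continuity,
\[
I_j+P_{j+1}G_{j+1}(m_{t_{j+1}},Y_{t_j})\le G_j(m_{t_j},Y_{t_j})+\eps.
\]
Here $m_{t_{j+1}}$ is $\cF_{t_j}$-measurable, so the second term has the same expectation as $G_{j+1}(m_{t_{j+1}},Y_{t_{j+1}})$. Sum again.

With $K=P_1S_hP_2\cdots S_hP_n$, the two bounds are $KS_hG$ and $S_hKG$. By \eqref{eq:Sh},
\[
S_hKG\le KG+Ch\le KS_hG+\|S_hG-G\|_\infty+Ch.
\]
So the upper products converge to $\cU_{t,s}G$ as $n\to\infty$, uniformly in all variables, including $t$. This gives (i) and (ii). If $(r-t)/(s-t)$ is rational, (iii) follows by using partitions which contain $r$. The general case follows from (ii).
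\end{proof}

\subsection{The singularity}

\begin{Prop}\label{prop:sing}
There is a function $\beta$, with $\beta(s)\to0$ as $s\to T$, such that
\[
\|U(t)-\cU_{t,s}\Ud(s)\|_\infty\le\beta(s)\qquad\text{for }0\le t\le s<T.
\]
\end{Prop}

\begin{proof}
\textit{Step 1: the effect of the noise on $\Ud$.}
Let $s\le r\le T$ and $s\le s'\le(s+T)/2$. A jump occurs in $[s,r]$ with probability at most $\int_s^r\lambda$, and $0\le\Ud(s')\le C(1+\omega(s))$ by Lemma \ref{lem:cost}(c). In the absence of jumps, we use Lemma \ref{lem:cost}(d) and $\E|\int_s^r\sigma\,dB|\le C(T-s)^{\gamma+1/2}$. Since $\omega$ is nondecreasing, we obtain
\begin{equation}\label{eq:e}
\|P_{s,r}\Ud(s')-\Ud(s')\|_\infty\le e(s,r):=C\int_s^r\lambda(1+\omega)+C(T-s)^{\gamma+\frac32-k}.
\end{equation}
Put $s_j=T-2^{-j}(T-s)$ and $\beta(s)=\sum_{j\ge0}e(s_j,s_{j+1})$. Then $e(s,T)\le\beta(s)$, and $\beta(s)\to0$ by Hypothesis \ref{hyp:noise}.

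\smallskip
\textit{Step 2: the lower bound.}
A control which ends at $[Y_T]$ pays at least $\Ud(s,m_s,Y_T)$ after time $s$. By \eqref{eq:e}, the expectation of this quantity given $\cF_s$ is at least $\Ud(s,m_s,Y_s)-\beta(s)$. Hence $U(t)\ge\cU_{t,s}\Ud(s)-\beta(s)$.

\smallskip
\textit{Step 3: the upper bound.}
Take a simple $\eps$-optimal control for $\cU_{t,s}\Ud(s)(\mu,y)$, and extend it as follows. At time $s_j$, round $Y_{s_j}$ as in the previous proof. Choose a nearly optimal deterministic control on $[s_j,T]$ from $m_{s_j}$ to the rounded target, and follow it until $s_{j+1}$, paying $I_j$. Its unused half is a competitor for $\Ud(s_{j+1})$. With a fine enough grid, we thus have
\[
I_j+\Ud(s_{j+1},m_{s_{j+1}},Y_{s_j})\le\Ud(s_j,m_{s_j},Y_{s_j})+2^{-j}\eps.
\]
Since $m_{s_{j+1}}$ is $\cF_{s_j}$-measurable, replacing $Y_{s_j}$ by $Y_{s_{j+1}}$ on the left changes the expectation by at most $e(s_j,s_{j+1})$. Summing gives, for every $j$,
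\[
\E\big[I(q|_{[t,s_j]})+\Ud(s_j,m_{s_j},Y_{s_j})\big]\le M:=\cU_{t,s}\Ud(s)(\mu,y)+\beta(s)+3\eps.
\]
So $\E I(q)\le M$. By Lemma \ref{lem:cost}(a), $q$ extends almost surely to a control on $[t,T]$, and
\[
R\,\E W_1(m_{s_j},[Y_{s_j}])\le M+C_R(T-s_j)\qquad\text{for every }R.
\]
Let $j\to\infty$ and then $R\to\infty$. As $[Y_{s_j}]\to[Y_T]$ almost surely, we get $m_T=[Y_T]$ almost surely. Hence $U(t,\mu,y)\le M$.
\end{proof}

\section{Continuity and viscosity properties of the value}\label{sec:visc}

\subsection{Continuity and dynamic programming}

\begin{Cor}\label{cor:dpp}
The map $t\mapsto U(t)$ is continuous from $[0,T)$ to $\cC$, and $\|U(t)-\Ud(t)\|_\infty\le\beta(t)$. For $t<s=t+h<T$,
\begin{equation}\label{eq:dpp}
P_{t,s}S_hU(s)\le U(t)=\cU_{t,s}U(s)\le S_hP_{t,s}U(s).
\end{equation}
If $\cT$ is continuous, then $U$ is continuous in all variables.
\end{Cor}

\begin{proof}
By Proposition \ref{prop:sing}, $U(t)$ is the limit of $\cU_{t,r}\Ud(r)$ as $r\to T$, uniformly for $t$ in compact subsets of $[0,T)$. Properties (ii) and (iii) of Proposition \ref{prop:prod} pass to this limit. The inequalities in \eqref{eq:dpp} are \eqref{eq:sandwich} with $n=1$. The bound on $U-\Ud$ is the case $t=s$ of Proposition \ref{prop:sing}. If $\cT$ is continuous, the products in \eqref{eq:sandwich} with $G=\Ud(s)$ are continuous in $\nu$ too, and so are their uniform limits.
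\end{proof}

\subsection{The sub-solution property}
Fix $(t,\mu,y)$ with $y=(w,\nu)$, and write $f=U(t,\mu,\cdot)$. Given $(p,A)$, write $Q(\eta)=p\cdot\eta+\frac12A\eta\cdot\eta$. The following computation serves for both inequalities.

\begin{Lemma}\label{lem:noise}
Let $f_h$ be functions on $\cY$, continuous in $w$, which converge uniformly to $f$ as $h\to0$. If
\[
f_h(w+\eta,\nu)\le f(y)+\kappa h+Q(\eta)+o(h+|\eta|^2),
\]
then
\[
P_{t,t+h}f_h(y)\le f(y)+h\big(\kappa+\tfrac12\sigma^2(t)\operatorname{Tr}A+\lambda(t)(f(\cT y)-f(y))\big)+o(h).
\]
The same holds with both inequalities reversed.
\end{Lemma}

\begin{proof}
By boundedness, for each $\eps>0$ and small $h$, the remainder is at most $\eps(h+|\eta|^2)+C_\eps|\eta|^4$ for all $\eta\in\R^d$. The Brownian increment $\eta$ is centred, has covariance $(\sigma^2(t)h+o(h))\mathrm{Id}$, and satisfies $\E|\eta|^4=O(h^2)$. Independently of it, one jump occurs with probability $\lambda(t)h+o(h)$, and several with probability $o(h)$. Finally, $\E f_h(w+\eta,\cT\nu)\to f(\cT y)$. It remains to condition on the number of jumps.
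\end{proof}

\begin{Prop}\label{prop:sub}
The function $U$ is a sub-solution of \eqref{hjb}.
\end{Prop}

\begin{proof}
Let $(\theta,\law(X,Z),p,A)\in J^+U(t,\mu,y)$. Let $\alpha$ be a bounded measurable function of $(X,Z)$, and set $\mu_h=\law(X+h\alpha)$. Motion along straight lines gives $c_h(\mu,\mu_h)\le h\,\E'L(X,\alpha)+o(h)$. By \eqref{jet}, Lemma \ref{lem:noise} applies to
\[
f_h=c_h(\mu,\mu_h)+U(t+h,\mu_h,\cdot),\qquad \kappa=\theta+\E'[L(X,\alpha)+Z\cdot\alpha].
\]
By \eqref{eq:dpp}, $f(y)\le P_{t,t+h}f_h(y)$. Therefore
\[
\E'[-L(X,\alpha)-Z\cdot\alpha]+\lambda(t)(f(y)-f(\cT y))\le\theta+\tfrac12\sigma^2(t)\operatorname{Tr}A.
\]
The supremum of the first term over $\alpha$ is $\E'H(X,Z)$. Indeed, $(X,Z)$ ranges in a compact set on which $H$ is continuous, so functions $\alpha$ with finitely many values suffice.
\end{proof}

\subsection{The super-solution property}
The cost may grow more slowly than $|z|^2$, whereas the remainder in \eqref{jet} is measured in $L^2$. We handle this by stopping the fastest particles. The next lemma shows that they can make up the delay at little extra cost.

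\begin{Lemma}\label{lem:delay}
Let $r<T$. There are a constant $C$ and a nondecreasing function $\varpi$, with $\varpi(0+)=0$, for which the following holds. Let $q^0$ be a control of duration $h\le1$ and mass $a\le1$ from $\mu^0$ to $\mu^1$, and let $\bar\mu\ge0$ have mass $1-a$. Then, for all $t\le r$ and $y\in\cY$,
\[
U(t,\bar\mu+\mu^0,y)\le U(t,\bar\mu+\mu^1,y)+(1+Ch)I(q^0)+h\varpi(a).
\]
\end{Lemma}

\begin{proof}
We may assume $a>0$. Let $s=(r+T)/2$, and take a simple control which is $ah$-optimal for $\cU_{t,s}U(s)(\bar\mu+\mu^1,y)=U(t,\bar\mu+\mu^1,y)$. Split it, interval after interval, into simple controls $q'$ and $q''$ which start from $\bar\mu$ and $\mu^1$.

Leaving $\mu^1$ at rest instead of using $q''$ costs at most $Ca$, and moves the final state by at most $a\sqrt d$ in $W_1$. Near-optimality and the uniform continuity of $U(s)$ therefore give $\E I(q'')\le\varpi_0(a)$, where $\varpi_0$ is nondecreasing, depends only on $r$, and satisfies $\varpi_0(0+)=0$.

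Now concatenate $q^0$ and $q''$, and run the result at speed $1+h/(s-t)$, so that it fits in $[t,s]$. It is never ahead of $q''$, so it is adapted. By Lemma \ref{lem:cost}(c), its cost is at most $(1+Ch)(I(q^0)+I(q''))+Cah$. Adding $q'$, we obtain a control which starts from $\bar\mu+\mu^0$ and has the same final state as $q'+q''$. By \eqref{eq:dpp}, the claim holds with $\varpi(a)=C(\varpi_0(a)+a)$.
\end{proof}

\begin{Prop}\label{prop:super}
The function $U$ is a super-solution of \eqref{hjb}.
\end{Prop}

\begin{proof}
Let $(\theta,\law(X,Z),p,A)\in J^-U(t,\mu,y)$, and set $f_h=(S_hU(t+h))(\mu,\cdot)$. By \eqref{eq:Sh} and Corollary \ref{cor:dpp}, $f_h\to f$ uniformly and $f(y)\ge P_{t,t+h}f_h(y)$. Write $y'=(w+\eta,\nu)$. We show that, for each $a\in(0,1)$,
\begin{equation}\label{eq:goal}
f_h(y')\ge f(y)+\big(\theta-\E'H(X,Z)-\varpi(a)-Ca\big)h+Q(\eta)-o(h+|\eta|^2).
\end{equation}
Here $\varpi$ comes from Lemma \ref{lem:delay}, with a fixed $r\in(t,T)$. The result then follows from Lemma \ref{lem:noise} by letting $a\to0$. All limits below are taken as $(h,\eta)\to0$.

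\smallskip
\textit{Step 1: stopping the fastest particles.}
Take a control $q$ of duration $h$, from $\mu$ to some $\mu'$, with
\[
I(q)+U(t+h,\mu',y')\le f_h(y')+h^2.
\]
Its cost is bounded, so $\int|z|\,dq\to0$ and $\mu'\to\mu$ by Lemma \ref{lem:cost}(a). The displayed inequality then gives $I(q)\to0$.

Decompose $q$ into particles starting at $X$, and glue them with $Z$. Let $\ell=\int_0^h\int|z|\,\psi_s(X_s,dz)\,ds$ be the length of a particle. Choose $b\ge0$ with
\[
\mathbb P'(\ell>b)\le a\le\mathbb P'(\ell\ge b).
\]
Then $b\le\E'\ell/a\to0$. On the event $\{\ell>b\}$, stop the particle when its length reaches $b$, and let it rest until time $h$. Leave the other particles unchanged. Let $\tilde I$, $\tilde\ell=\min(\ell,b)$ and $\xi$ be the cost, the length and the displacement of the modified particle. We have
\begin{equation}\label{eq:xi}
\|\xi\|_2\le b\le\E'\tilde\ell/a.
\end{equation}

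The discarded portions, each preceded by a period of rest, average to a control $q^0$ of duration $h$ and mass at most $a$. It satisfies $\E'\tilde I+I(q^0)\le I(q)+Cah$, and in particular $I(q^0)\to0$. If $\mu^0$ and $\mu^1$ are its endpoints, then $\law(X+\xi)=\bar\mu+\mu^0$ and $\mu'=\bar\mu+\mu^1$, where $\bar\mu$ is the final distribution of the unchanged particles. Lemma \ref{lem:delay}, at time $t+h$, gives
\begin{equation}\label{eq:stop}
f_h(y')\ge\E'\tilde I+U(t+h,\law(X+\xi),y')-(\varpi(a)+Ca)h-o(h).
\end{equation}

\textit{Step 2: using the sub-jet.}
By \eqref{eq:xi}, there is a nonnegative $\delta=o(1)$ such that
\[
U(t+h,\law(X+\xi),y')\ge f(y)+\theta h+Q(\eta)+\E'[Z\cdot\xi-\delta\tilde\ell\,]-o(h+|\eta|^2).
\]
The definition of $H$ gives, for all $(x,z)$,
\[
L(x,z)+Z\cdot z-\delta|z|\ge-\max_{|p'-Z|\le\delta}H(x,p').
\]
Integrate this along the modified particle, which stays within distance $b$ of $X$. Since $Z$ is bounded and $H$ is continuous,
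\[
\E'[\tilde I+Z\cdot\xi-\delta\tilde\ell\,]\ge-h\,\E'H(X,Z)-o(h).
\]
Together with \eqref{eq:stop}, this proves \eqref{eq:goal}.
\end{proof}

\section{Conclusion}\label{sec:concl}

\subsection{The main theorem}

\begin{Theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:L} and \ref{hyp:noise}. Then the value $U$ is finite, is continuous in $(t,\mu,w)$, and is the unique viscosity solution of \eqref{hjb} on $[0,T)\times\cP\times\cY$ such that
\begin{equation}\label{eq:terminal}
\lim_{t\to T}\ \sup_{\mu,y}|U(t,\mu,y)-\Ud(t,\mu,y)|=0.
\end{equation}
If $\cT$ is continuous, then $U$ is continuous in all variables, and the statement also holds when envelopes are taken in all variables.
\end{Theorem}

\begin{proof}
By Corollary \ref{cor:dpp} and Propositions \ref{prop:sub} and \ref{prop:super}, $U$ has the stated continuity and is a solution satisfying \eqref{eq:terminal}.

Let $V$ be another such solution, with envelopes $V^*$ and $V_*$ of either kind. As $\Ud$ is continuous, these envelopes also satisfy \eqref{eq:terminal}. Hence
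\[
\delta(s):=\|V^*(s)-U(s)\|_\infty+\|V_*(s)-U(s)\|_\infty\longrightarrow0\qquad\text{as }s\to T.
\]
The equation is invariant under addition of constants. Theorem \ref{thm:comp}, applied on $[0,s]$, gives $V^*-\delta(s)\le U\le V_*+\delta(s)$ there. Letting $s\to T$ yields $V^*=V_*=U$.
\end{proof}

\subsection{The two models of Bertucci}
Hypothesis 3 of \cite{B} implies our Hypothesis \ref{hyp:L}, and $\sigma$ is taken smooth on $[0,T)$ in Section 3 of that paper. With the conventions of Remark \ref{rem:def}, Theorems 5.1 and 5.2 of \cite{B} are therefore contained in the two cases below.

\begin{Cor}
Under Hypothesis \ref{hyp:L}, the conclusion of Theorem \ref{thm:main} holds in each of the following cases.
\begin{enumerate}
\item Jumping target: $\sigma=0$, $\lambda$ is continuous, and $\lambda(t)\omega(t)\le C(T-t)^{\gamma'}$ near $T$ for some $\gamma'>-1$.
\item Diffusing target: $\lambda=0$, $k=2$, $\sigma$ is continuous, and $\sigma(t)\sim K(T-t)^\gamma$ near $T$ for some $K\neq0$ and $\gamma>\frac12$.
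\end{enumerate}
\end{Cor}

\begin{proof}
In both cases Hypothesis \ref{hyp:noise} is satisfied.
\end{proof}

Three assumptions of \cite{B} have not been used: the bound on $D_xL$, the condition $\lambda(t)\le C(T-t)^{-1}\int_t^T\lambda$, and the quadratic lower bound on $L$.

\begin{Rem}\label{rem:disc}
When $\cT$ is discontinuous, envelopes must be taken at fixed $\nu$. Otherwise the proof of Theorem \ref{thm:main} would show that $U$ is continuous in $\nu$, which is false in general. For example, in the jump model take $L=|z|^2$, $\lambda(t)=T-t$ and $x_0\ne0$. Let $\cT\delta_0=\delta_0$, and $\cT\nu=\delta_{x_0}$ for every $\nu\neq\delta_0$. Then $U(0,\delta_0,\delta_0)=0$, whereas
\[
U(0,\delta_0,\nu)\ge(1-e^{-T^2/2})\,c_T(\delta_0,\delta_{x_0})>0\qquad\text{for all }\nu\ne\delta_0.
\]
\end{Rem}

\end{document}
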